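\documentclass{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\begin{document}

\title{Causality limit on the higher partial waves of
{\boldmath $K^-p\to\eta\Lambda$} near threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A $D_{03}$ resonance with $M=1668.5$ MeV and $\Gamma=1.5$ MeV has been
proposed to explain the angular distributions of $K^-p\to\eta\Lambda$. We
determine exactly which excitation functions a partial wave $l\ge1$ can have
if the $\eta\Lambda$ interaction has range $R$, allowing any number of
resonances, bound states and other open channels. The necessary and sufficient
condition is the positivity of one Hankel matrix built from moments $I_j$ of
the inelasticity. For a $D$ wave it reads $R\ge I_1+(3I_2)^{1/3}$. With its
published parameters, the $D_{03}$ peak requires $R\ge0.43$ fm. For $R=1$ fm
the resonance has an $\eta\Lambda$ branching ratio below about 6\% and a
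$\bar KN$ branching ratio above about 9\%, and it must change the $K^-p$ total
cross section by at least 2.7 mb. A $P_{03}$ state is free of these
constraints, so an unpolarized measurement can rule out negative parity.
\end{abstract}

\section{Introduction}
\label{intro}
Much of our knowledge of excited hyperons comes from $K^-p$ scattering. The
final state $\eta\Lambda$ is a convenient one, because it has isospin zero and
filters out the $\Sigma$ resonances. Near threshold its production is
dominated by the $S$-wave $\Lambda(1670)$. However, the angular distributions
measured by the Crystal Ball collaboration~\cite{data} are bowl shaped at beam
momenta of 730--742 MeV, which calls for a higher partial wave.

Liu and Xie~\cite{lx1,lx2,lx3} fitted these data with an effective Lagrangian
and found a $D_{03}$ state with $M=1668.5\pm0.5$ MeV and $\Gamma=1.5\pm0.5$
MeV. Their fit fixes only the product of its $\bar KN$ and $\eta\Lambda$
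couplings. A chiral quark model with the ordinary $\Lambda(1690)$ gives no
bowl~\cite{xz}, while one of the coupled-channel models of Kamano et
al.~\cite{kam} obtains it from a $P_{03}$ pole at $1671-5i$ MeV. A nearby
structure in $\Lambda_c^+\to pK^-\pi^+$ is best described as an $S$-wave
cusp~\cite{belle}. The J-PARC experiment E72 is designed to decide whether the
narrow state exists and to find its spin and parity~\cite{e72}. Each of the
existing analyses uses a particular amplitude. Here we ask which cross sections
are possible for \emph{any} unitary amplitude of finite range.

The Wigner limit~\cite{tw,lt} bounds the width of one level, and the causality
bounds of Refs.~\cite{wig,hl} concern elastic phase shifts and effective
ranges. Closest to our question is Fano's theory of broadband
matching~\cite{fano}. Applied to Chu's circuits~\cite{chu}, it gives
logarithmic sum rules for the absorption of electromagnetic spherical
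waves~\cite{bgn,mm}. These need an $S$ matrix that is analytic in the whole
upper half of the momentum plane. This fails for $\eta\Lambda$: the $\bar KN$
and $\pi\Sigma$ channels are open below threshold and put a cut on the
imaginary axis, where bound-state poles may also lie. Our $P$- and $D$-wave
conditions have the form familiar from Fano's theory. What is new is that they
hold in the presence of these singularities, that they are then also
sufficient, and that one criterion covers every $l$.

\section{Results and Discussions}
\label{sec:1}
For given $J^P$ the $\eta\Lambda$ system has a single orbital angular momentum
$l$, and we take $l\ge1$. Let $\mu$ be its reduced mass and $q$ its momentum.
The total energy is $W=W_{\rm th}+z/2\mu$ with $z=q^2$. The half-plane
${\rm Im}\,z>0$ corresponds to the open first quadrant $Q$ of the $q$ plane. We
say that the interaction has \emph{range $R$} if, at distances $r>R$, the
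$\eta$ and the $\Lambda$ move freely and nonrelativistically and do not couple
to other channels. The Hamiltonian is otherwise an arbitrary self-adjoint
operator.

Let $u(r)$ be the $\eta\Lambda$ radial function of the solution that has only
outgoing or decaying waves in all other channels, and put $h(z)=-u'(R)/u(R)$.
For ${\rm Im}\,z>0$, Green's identity gives
${\rm Im}\,h=N\,{\rm Im}\,z/|u(R)|^2$, where $N$ is the squared norm of the
solution without its $\eta\Lambda$ part at $r>R$. Thus $h$ is a Herglotz
function: it is analytic with ${\rm Im}\,h\ge0$ for ${\rm Im}\,z>0$. We include
real constants and $\infty$ in this class. Conversely, every Herglotz function
belongs to an $R$-matrix model whose levels may form a continuum, and that
continuum acts as a single further channel~\cite{lt,bhs}.

With the Riccati--Hankel functions $H_l^\pm\sim e^{\pm i(qr-l\pi/2)}$, the
elastic $\eta\Lambda$ element of the $S$ matrix is
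\begin{equation}
S(q)=\left.\frac{\partial_rH_l^-+hH_l^-}{\partial_rH_l^++hH_l^+}\right|_{r=R}.
\label{S}
\end{equation}
We measure the inelasticity by $L(q)=-\ln|S(q)|^2$, $q>0$, and define
\begin{equation}
I_j=\frac1{2\pi}\int_0^\infty\frac{L(q)}{q^{2j}}\,dq,\qquad
\delta(q)=qR-\sum_{j=1}^lI_jq^{2j-1},\qquad
\tan\delta=\sum_{j\ge0}m_jq^{2j+1}.
\label{mom}
\end{equation}
Put $\epsilon=0$ for even $l$, $\epsilon=1$ for odd $l$, and
$n=(l+\epsilon)/2$. Let ${\cal H}$ be the $n\times n$ Hankel matrix
\begin{equation}
{\cal H}_{ab}=m_{a+b+1-\epsilon},\qquad a,b=0,\dots,n-1 .
\end{equation}

\begin{theorem}
\label{thm}
(a) A measurable function $L(q)\ge0$ is, almost everywhere, the inelasticity of
some interaction of range $R$ if and only if $I_1,\dots,I_l$ are finite and
${\cal H}$ is positive semidefinite. One other channel suffices to realize it.

(b) For an interaction of range $R$, ${\cal H}$ stays positive semidefinite if
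$L$ is replaced by any measurable $L_1$ with $0\le L_1\le L$. It also stays so
if, for each of finitely many zeros $q_0\in Q$ of $S$, we add to $I_j$ the term
\begin{equation}
-\frac{2}{2j-1}\,{\rm Im}\,q_0^{\,1-2j}.
\label{zero}
\end{equation}
\end{theorem}

Since $m_0=R-I_1$ and $m_1=(R-I_1)^3/3-I_2$, the complete conditions in the two
waves of interest are
\begin{equation}
R\ge I_1\quad(P\ \text{wave}),\qquad\qquad
R\ge I_1+(3I_2)^{1/3}\quad(D\ \text{wave}).
\label{PD}
\end{equation}

The proof borrows van Kampen's sign condition on the imaginary axis~\cite{vk}
and the dispersive inelasticity factor of Ball and Frazer~\cite{bf}. Related
positivity constraints on a low-energy phase appear in the flux-tube
bootstrap~\cite{flux}. We use two standard facts about moments.
\begin{itemize}
\item[(F1)] Let a Herglotz function have the expansion
$\sum_{i=0}^{2n-1}f_iz^i+o(z^{2n-1})$, with real $f_i$, as $z\to0$ along the
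imaginary axis. Then $(f_{a+b+1})_{a,b=0}^{n-1}$ is positive semidefinite. This
is the Hamburger--Nevanlinna theorem in the variable $1/z$
(Ref.~\cite{akh}, Theorem 3.2.1).
\item[(F2)] If $(s_{a+b})_{a,b=0}^{n-1}$ is real and positive semidefinite,
there are a finitely supported measure $\rho\ge0$ on the real line and a number
$c\ge0$ such that $s_i=\int t^id\rho$ for $i<2n-2$ and
$s_{2n-2}=c+\int t^{2n-2}d\rho$ (Ref.~\cite{sch}, Chap.~9).
\end{itemize}

\begin{proof}
We choose units with $R=1$. For $L\ge0$ with finite moments, put
\begin{equation}
\psi(z)=\frac1{2\pi}\int_0^\infty\frac{L(k)\,dk}{k^2-z},\qquad
\chi(q)=q\,\psi(z).
\end{equation}
Then $|e^{2i\chi}|^2=e^{-L}$ almost everywhere on $q>0$, and $e^{2i\chi}>0$ on
the imaginary $q$ axis. By dominated convergence,
\begin{equation}
\chi=\sum_{j=1}^lI_jq^{2j-1}+o(q^{2l-1})
\label{chi}
\end{equation}
as $z\to0$ along the imaginary $z$ axis.

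\emph{Necessity for rational $h$.} Suppose first that $h$ is rational, with no
poles and with ${\rm Im}\,h>0$ in ${\rm Im}\,z\ge0$. Suppose also that at
infinity $h$ is bounded if $l$ is odd and grows linearly in $z$ if $l$ is even.
Then $\hat S=e^{2iq}S$ is rational in $q$. Let $D$ be the denominator in
Eq.~(\ref{S}). The Wronskian of $H_l^\pm$ gives, for $q>0$ and $\kappa>0$,
\begin{equation}
1-|S(q)|^2=\frac{4q\,{\rm Im}\,h}{|D|^2}>0,\qquad
(-1)^l\,{\rm Im}\,S(i\kappa)=-\frac{2\kappa\,{\rm Im}\,h}{|D|^2}<0 .
\label{sign}
\end{equation}
Green's identity for $r>1$ gives ${\rm Im}(\partial_rH_l^+/H_l^+)\ge0$, so
$\hat S$ has no poles in the closed quadrant away from $q=0$. At small $q$ we
have $H_l^+-H_l^-=O(q^{l+1})$, while $D$ is a nonzero multiple of
$q^{-l}[h(0)-l+O(q)]$ with $h(0)\ne l$. Hence $S=1+O(q^{2l+1})$. At large $q$,
\[
\hat S=(-1)^l\,\frac{h-iq}{h+iq}\,[1+O(1/q)]=1+O(1/q).
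\]

Let $L_1$ be smooth and compactly supported in $(0,\infty)$, with
$0\le L_1<L$. Its function $\chi_1$ is continuous in the closed quadrant,
analytic at $0$, and $O(1/q)$ at infinity. To each selected zero we attach
\[
\beta(q)=\frac{(q-q_0)(q+\bar q_0)}{(q-\bar q_0)(q+q_0)} .
\]
This factor has modulus one for real $q$, is positive for imaginary $q$, and is
$1+O(1/q)$ at infinity. The coefficient of $q^{2j-1}$ in $(2i)^{-1}\ln\beta$ is
the term (\ref{zero}). Therefore
\[
B=\hat S\,e^{-2i\chi_1}\Big/\prod\beta
\]
is analytic in $Q$ and continuous on its closure, with $B=1+O(1/q)$ at
infinity. At the origin $B=\exp[2i\delta+O(q^{2l+1})]$, where $\delta$ is built
from $L_1$ and the selected zeros.

We have $|B|<1$ for $q>0$, and by Eq.~(\ref{sign}) $(-1)^l{\rm Im}\,B<0$ for
$q=i\kappa$. So $1+B$ avoids $(-\infty,0]$ on the boundary of $Q$, and by the
argument principle it has no zero in $Q$. The function
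\[
f=i\,q^{2\epsilon-1}\,\frac{1-B}{1+B}
\]
is thus analytic and bounded in $Q$. On the two edges of $Q$ its imaginary part
is
\[
q^{2\epsilon-1}\frac{1-|B|^2}{|1+B|^2}>0
\qquad\text{and}\qquad
-2(-1)^l\kappa^{2\epsilon-1}\frac{{\rm Im}\,B}{|1+B|^2}>0 .
\]
By the minimum principle for bounded harmonic functions, $f$ is a Herglotz
function of $z$. Its expansion is
$f=z^\epsilon\sum_{j<l}m_jz^j+O(z^{l+\epsilon})$, and $l-1+\epsilon=2n-1$. By
(F1), ${\cal H}$ is positive semidefinite. Since $L$ is continuous and positive
(possibly $+\infty$), smoothing extends this to every bounded, compactly
supported $L_1$ with $0\le L_1\le L$.

\emph{Necessity for general $h$.} The Herglotz representation lets us
approximate $h$ by finite sums $h^{(\nu)}=a+\sum_i\rho_i/(t_i-z)$, with real
$a,t_i$ and $\rho_i>0$, to within $1/\nu$ on the rectangle
$|{\rm Re}\,z|\le\nu$, $1/\nu\le{\rm Im}\,z\le\nu$. (For $h=\infty$ take
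$h^{(\nu)}=\nu$.) The functions
\[
h_\nu(z)=h^{(\nu)}(z+i/\nu)+i/\nu+(1-\epsilon)z/\nu
\]
are of the type just treated. They tend to $h$ locally uniformly for
${\rm Im}\,z>0$ and almost everywhere on the real axis. So their inelasticities
$L^{(\nu)}$ tend to $L$ almost everywhere. We apply the previous step to
$\min(L_1,L^{(\nu)})$ and let $\nu\to\infty$. This proves positivity, without
zero terms, for bounded, compactly supported $L_1\le L$.

The moments of such $L_1$ are bounded uniformly. Indeed, ${\cal H}_{00}\ge0$
bounds $I_1$ for odd $l$, and both $I_1$ and $I_2$ for even $l$. Suppose that
$I_1,\dots,I_j$ are bounded, that $j<l$, and that $m_{j-1}$ is a diagonal
entry. Then
\[
m_j=O(1)-I_{j+1},\qquad m_{j+1}=O(1)-m_0^2I_{j+1}-I_{j+2},
\]
and the inequalities $m_{j+1}\ge0$ and $m_j^2\le m_{j-1}m_{j+1}$ bound
$I_{j+1}$ and $I_{j+2}$. By monotone convergence the moments of $L$ are finite,
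and positivity holds for every $L_1\le L$. In particular $S\not\equiv0$. By
Hurwitz's theorem each zero of $S$ in $Q$ is a limit of zeros of the
approximants, so the same limits go through with the terms (\ref{zero})
included. This proves (b) and the necessity in (a).

\emph{Sufficiency.} Apply (F2) to ${\cal H}$ and define $\theta_0(q)$ by
\[
q^{2\epsilon-1}\tan\theta_0=(1-\epsilon)m_0+\int\frac{z\,d\rho(t)}{1-tz}.
\]
The right side is a Herglotz function. We have $|e^{2i\theta_0}|=1$ for $q>0$
and $\theta_0=\delta-cq^{2l-1}+O(q^{2l+1})$. Now put
\begin{equation}
S=e^{2i(\theta_0+\chi-q)} .
\label{constr}
\end{equation}
Then $-\ln|S|^2=L$ almost everywhere. It remains to show that the function $h$
obtained by solving Eq.~(\ref{S}) is Herglotz.

For fixed $z$ with ${\rm Im}\,z>0$, the quantity
$f_\tau=q^{2\epsilon-1}\tan(\theta_0+\tau\chi)$ obeys
\[
\frac{df_\tau}{d\tau}=z^\epsilon\psi+z^{1-\epsilon}\psi\,f_\tau^2 .
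\]
Unless $L=0$, in which case $f_\tau$ does not move, both $\psi$ and $z\psi$
have positive imaginary parts. So the flow crosses the real axis only upwards.
The same is true at $\infty$, because $-1/f_\tau$ obeys this equation with the
two coefficients exchanged. Hence $f_1$ is Herglotz. By Eq.~(\ref{chi}),
\begin{equation}
z^{-\epsilon}f_1=\frac{\tan q}{q}-cz^{l-1}+o(z^{l-1}).
\label{exp}
\end{equation}

Next, put $u_j=H_j^--SH_j^+$ and $g_j=u_j/(qu_{j-1})$ at $r=1$, with the same
$S$ for all $j$. The recurrence relations of the Riccati--Hankel functions give
\begin{equation}
g_0=z^{-\epsilon}f_1,\qquad zg_{j+1}=2j+1-\frac1{g_j},\qquad
h=l-\frac1{g_l}.
\label{lad}
\end{equation}
For $S=1$ the solution $g_j^{(0)}$ is analytic at $z=0$, with
$g_j^{(0)}(0)=1/(2j+1)$ and $g_0^{(0)}=\tan q/q$. Induction from
Eq.~(\ref{exp}) gives
\[
g_j=g_j^{(0)}-c_jz^{l-1-j}+o(z^{l-1-j}),\qquad c_0=c,\quad
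c_{j+1}=(2j+1)^2c_j\ge0,
\]
for $j\le l-1$. So for these $j$ the limit $g_j(0)$ exists and is at most
$1/(2j+1)$.

Suppose that $zg_j$ is Herglotz, with $j\le l-1$. If it vanishes identically,
then $g_{j+1}=\infty$. Otherwise $-1/(zg_j)$ is Herglotz and has a point mass
$1/g_j(0)\ge2j+1$ at $z=0$. Removing the mass $2j+1$ leaves
$(2j+1)/z-1/(zg_j)=g_{j+1}$. In both cases $g_{j+1}$ is Herglotz, and by
Eq.~(\ref{lad}) so is $zg_{j+2}$. The induction starts from $zg_0=f_1$ for odd
$l$, and from $zg_1=1-1/f_1$ for even $l$. It ends with $g_l$, so $h$ is
Herglotz. \qed
\end{proof}

We now return to $K^-p\to\eta\Lambda$. Let $p$ be the $K^-p$ center of mass
momentum and $S_{\eta K}$ the transition element from the isoscalar $\bar KN$
state. A wave with $J=3/2$ contributes $\sigma_{3/2}=\pi|S_{\eta K}|^2/p^2$ to
the cross section. Unitarity gives $|S_{\eta K}|^2\le1-|S|^2$, with equality if
$\bar KN$ is the only other channel. Theorem~\ref{thm} therefore says the
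following. \emph{A given $P_{03}$ or $D_{03}$ excitation function on an energy
interval above threshold is possible with range $R$ if and only if
Eq.~(\ref{PD}) holds with}
\begin{equation}
L=-\ln\bigl(1-p^2\sigma_{3/2}/\pi\bigr)
\label{Ldata}
\end{equation}
\emph{on that interval and $L=0$ elsewhere.} No resonance form is assumed. The
``if'' part places no restriction on the $\bar KN$ interaction. Using
$-\ln(1-x)\ge x$, we obtain in particular
\begin{equation}
\int\frac{p^2\sigma_P}{q^3}\,dW\le\frac{2\pi^2R}{\mu},\qquad
\int\frac{p^2\sigma_D}{q^5}\,dW\le\frac{2\pi^2R^3}{3\mu}.
\end{equation}

The criterion can be applied directly to the bowl when only $S_{01}$ and
$D_{03}$ matter. If their amplitudes are $a$ and $d$, the angular distribution
is proportional to
$|a|^2+2|d|^2+(2|d|^2+4\,{\rm Re}\,\bar ad)P_2(\cos\vartheta)$. Let $b$ be the
ratio of the $P_2$ coefficient to the constant term, and let
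$w=\sigma_D/\sigma$. The Cauchy--Schwarz inequality gives
$(b-w)^2\le8w(1-w)$, also after averaging over the beam energy. Hence
\begin{equation}
\sigma_D\ge\frac{\sigma}{9}\Bigl[4+b-\sqrt{8(2-b)(1+b)}\Bigr].
\end{equation}
Together with Eqs.~(\ref{PD}) and (\ref{Ldata}), this turns measured values of
$\sigma$ and $b$ into a lower bound on $R$.

Next we consider the state of Refs.~\cite{lx1,lx2,lx3}, using the central
values of its parameters. With $W_{\rm th}=1663.55$ MeV and $\mu=367.4$ MeV,
the momenta at $W=M$ are $q_R=60.3$ MeV and $p=412.7$ MeV. The Lagrangians of
Ref.~\cite{lx2} give the partial widths
\[
\Gamma_K=\frac{2f_K^2(E_N-m_N)p^3}{12\pi m_K^2M},\qquad
\Gamma_\eta=\frac{f_\eta^2(E_\Lambda-m_\Lambda)q_R^3}{12\pi m_\eta^2M}.
\]
The fitted product is $f_Kf_\eta=28.2\pm7.9$. It follows that
$\Gamma_K\Gamma_\eta=0.0121$ MeV$^2$, and the height of the $D$-wave peak is
\begin{equation}
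\sigma_0=\frac{4\pi}{p^2}\frac{\Gamma_K\Gamma_\eta}{\Gamma^2}=0.154\ {\rm mb}.
\end{equation}
This agrees with the difference between the cross sections of 1.14 and 0.99 mb
obtained in Ref.~\cite{lx2} with and without the state.

The measured interval $W_{\rm th}<W<1685$ MeV contains 94\% of the Lorentzian.
On it, Eq.~(\ref{Ldata}) gives
$I_2\simeq0.94\,\mu\Gamma_K\Gamma_\eta/(\Gamma q_R^5)=0.027$ fm$^3$ and
$I_1\simeq0.003$ fm. So this excitation function is possible if and only if
\begin{equation}
R\ge0.43\ {\rm fm}.
\end{equation}
The error of $f_Kf_\eta$ changes this value by about 0.08 fm. The same lower
bound applies to any other mechanism that produces the same $D$-wave peak.

If the peak is an isolated resonance, we can also separate the two couplings.
Up to a smooth phase, $S=1-i\Gamma_\eta/(W-M+i\Gamma/2)$, so
$\int L\,dW=2\pi\min(\Gamma_\eta,\Gamma-\Gamma_\eta)$. For
$\Gamma_\eta>\Gamma/2$ there is also a zero at $W=M+i(\Gamma_\eta-\Gamma/2)$.
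Its term (\ref{zero}) is $\mu(2\Gamma_\eta-\Gamma)/q_R^{2j+1}$. In both cases,
to leading order in $\Gamma/(M-W_{\rm th})$, the total is
$I_j=\mu\Gamma_\eta/q_R^{2j+1}$. Equation~(\ref{PD}) then becomes
\begin{equation}
R\ge\gamma+\bigl(3\gamma/q_R^2\bigr)^{1/3},\qquad
\gamma=\mu\Gamma_\eta/q_R^3 .
\label{narrow}
\end{equation}
For $q_RR\ll1$ this reduces to the Wigner limit
$\Gamma_\eta\le q_R^5R^3/3\mu$, as it should.

Table~\ref{tab} lists the resulting limits. They are accurate to about the 6\%
of the peak that lies outside the measured interval, apart from the errors of
the fitted parameters. One-pion exchange does not contribute to elastic
$\eta\Lambda$ scattering, so we take $R=1$ fm as a reference value. Any tail of
the interaction beyond $R$ is neglected, and for this reason we show a range of
values. A state decaying mainly to $\eta\Lambda$, with
$\Gamma_\eta\simeq\Gamma$, would need $R\simeq3$ fm.

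\begin{table}
\caption{Limits on a $D_{03}$ state with $M=1668.5$ MeV, $\Gamma=1.5$ MeV and
$\Gamma_K\Gamma_\eta=0.0121$ MeV$^2$, from Eqs.~(\ref{narrow}) and
(\ref{spike}).}
\label{tab}
\begin{tabular}{lccccc}
\hline
$R$ (fm) & 0.6 & 0.8 & 1.0 & 1.2 & 1.5\\
\hline
largest $\Gamma_\eta$ (MeV) & 0.020 & 0.046 & 0.087 & 0.14 & 0.27\\
largest $\Gamma_\eta/\Gamma$ (\%) & 1.3 & 3.0 & 5.8 & 9.6 & 18\\
smallest $\Gamma_K/\Gamma$ (\%) & 41 & 18 & 9.3 & 5.6 & 3.0\\
smallest $\Delta\sigma_{\rm tot}$ (mb) & 12 & 5.1 & 2.7 & 1.6 & 0.9\\
\hline
\end{tabular}
\end{table}

These limits offer a test besides the $\Lambda$ polarization and the reaction
$p\bar p\to\Lambda\bar\Lambda\eta$ suggested in Ref.~\cite{lx3}. Across a
narrow resonance on a smooth unitary background, the isoscalar elastic element
$S_{KK}$ traces a circle of diameter $2\Gamma_K/\Gamma$. This wave adds
$(2\pi/p^2)(1-{\rm Re}\,S_{KK})$ to the $K^-p$ total cross section. For any
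background phase, the difference between the maximum and the minimum of that
cross section across the resonance is therefore
\begin{equation}
\Delta\sigma_{\rm tot}=\frac{4\pi}{p^2}\frac{\Gamma_K}{\Gamma}
=\sigma_0\,\frac{\Gamma}{\Gamma_\eta},
\label{spike}
\end{equation}
before folding with the beam spread. For a $D_{03}$ state and $R=1$ fm we get
$\Delta\sigma_{\rm tot}/\sigma_0\ge17$. This ratio does not depend on the
fitted value of $f_Kf_\eta$.

For a $P_{03}$ state of the same mass and width, Eq.~(\ref{PD}) requires only
$\Gamma_\eta\le q_R^3R/\mu=3.0\,(R/{\rm fm})$ MeV. This is no restriction once
$R\ge0.5$ fm, and $\Delta\sigma_{\rm tot}/\sigma_0$ may then be close to one. A
narrow $J=3/2$ peak in $\eta\Lambda$ with a ratio well below the $D$-wave limit
would thus have positive parity. A large ratio would be compatible with either
parity.

We have not refitted the Crystal Ball data, and our results neither establish
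nor exclude the narrow state. Because the criterion is sufficient as well as
necessary, the range of the $\eta\Lambda$ interaction and unitarity alone
cannot give a stronger constraint on the excitation function of a single wave.

\section{Summary}
Our results are as follows.
\begin{enumerate}
\item For every $l\ge1$, an inelasticity is possible with range $R$ exactly
when the matrix ${\cal H}$ is positive semidefinite. Resonances, bound states
and channels open below threshold are all allowed.

\item The smallest possible range is $I_1$ for a $P$ wave and
$I_1+(3I_2)^{1/3}$ for a $D$ wave. For the published $D_{03}$ peak in
$K^-p\to\eta\Lambda$ it is 0.43 fm.

\item With the published central values and $R=1$ fm, the $D_{03}$ resonance
has $\Gamma_\eta/\Gamma\lesssim6\%$ and $\Gamma_K/\Gamma\gtrsim9\%$.

\item It must then change the $K^-p$ total cross section by at least 2.7 mb,
which is 17 times the height of its $\eta\Lambda$ peak. A $P_{03}$ state need
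not do so.
\end{enumerate}
A scan of the $K^-p$ total cross section around a beam momentum of 734 MeV,
with a resolution of about 1 MeV in $W$, would therefore test the $D_{03}$
interpretation without any polarization measurement.

\end{document}
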